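\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fraisse}{Fra\"\i ss\'e}

\title{Homogeneous Finite-Dimensional Permutation Structures:\\
An Elementary Account of the Catalog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In his thesis, Braunfeld built a catalog of homogeneous structures carrying finitely many linear orders, proved it complete for three orders, and showed that its members are Ramsey. We give short proofs of these results. The construction and the Ramsey theorem both come from one embedding into a finite grid. Completeness comes from shifting a four-point chain by an automorphism. That argument works for any number of orders, so it also gives an elementary proof of the later classification by Braunfeld and Simon.
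\end{abstract}

\section{Introduction}

An \emph{$n$-dimensional permutation structure} is a set with $n$ linear orders. A countable structure is \emph{homogeneous} if its finite partial isomorphisms extend to automorphisms. Cameron \cite{Cam} determined the homogeneous examples for $n=2$ and asked for the answer in general. Braunfeld's thesis \cite{Thesis} (see also \cite{3dim,RamExp}) proposes a catalog. One takes the class $\cA_\Lambda$ of finite ultrametric spaces with distances in a lattice $\Lambda$, and adds certain partial orders to get a \emph{well-equipped lift}. The definitions are recalled in Section~\ref{sec:def}.

We reprove all four main theorems of the thesis on this catalog, namely its Theorems 1.1--1.4. Its undecidability results for graph classes are a separate subject and are not treated here.

\begin{theorem}[Construction]\label{thm:construction}
Let $\Lambda$ be a finite distributive lattice. Each well-equipped lift of $\cA_\Lambda$ is an amalgamation class, whose \fraisse{} limit is quantifier-free interdefinable with a finite-dimensional permutation structure.
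\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Gamma$ be a homogeneous $n$-dimensional permutation structure. Then its lattice $\Lambda$ of $\emptyset$-definable equivalence relations is distributive, and $\Gamma$ is quantifier-free interdefinable with the \fraisse{} limit of a well-equipped lift of $\cA_\Lambda$.
\end{theorem}

The thesis proves Theorem~\ref{thm:complete} for $n=3$, using eleven tables of cases for primitive structures and a separate analysis of imprimitive ones, and conjectures it for all $n$. Simon \cite{Simon} proved the primitive case using his theory of $\omega$-categorical linear orders of topological rank one. Braunfeld and Simon \cite{BS} built the general case on that theory.

As in those papers, we cut each order into pieces along its convex equivalence relations and show that the pieces are independent. What replaces the case analysis and the rank theory is Lemma~\ref{lem:bounds}: every 2-type, viewed as a partial order, is directed on each of its connected components. This takes a few lines to prove. Independence then follows from a variant of the majority argument in \cite[\S5.3]{Thesis}. The proof uses nothing beyond \fraisse's theorem and basic facts about finite lattices.

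\begin{theorem}[Ramsey property]\label{thm:ramsey}
Each class in Theorem~\ref{thm:construction} is a Ramsey class.
\end{theorem}

\begin{theorem}[Universal minimal flow]\label{thm:umf}
Let $\Lambda$ be a finite distributive lattice, and let $\vec\cA^{\min}_\Lambda$ be the lift with one order from each meet-irreducible to its cover. This Ramsey class has the expansion property relative to $\cA_\Lambda$. Write its limit as $(U,\vec\prec)$, where $U$ is the limit of $\cA_\Lambda$. Then the universal minimal flow of $\Aut(U)$ is the logic action on the orbit closure of $\vec\prec$.
\end{theorem}

The proof of Theorem~\ref{thm:ramsey} in \cite{Thesis} passes through several auxiliary classes in order to apply the Hubi\v cka--Ne\v set\v ril theorem \cite{HN}, which also underlies the more general treatment in \cite{Kon}. We need only one application of the product Ramsey theorem. For sets with several unrelated linear orders the result is due to Soki\'c \cite{Sok}, and the idea of giving each order its own coordinate of a product is found in \cite{Sok,Bod}. Ordinary ultrametric spaces were treated by Nguyen Van Th\'e \cite{NVT1}.

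\section{$\Lambda$-Ultrametric Spaces and their Lifts}\label{sec:def}

Apart from the word ``active'', the notions in this section are those of \cite{Thesis}. Let $\Lambda$ be a finite lattice with bounds $\zero$ and $\one$. Let $P$ be its set of \emph{meet-irreducibles}, the elements $E$ with a unique cover $E^+$. Every element is the meet of the members of $P$ above it. If $\Lambda$ is distributive, then each $E\in P$ is \emph{prime}: $D\wedge D'\le E$ implies $D\le E$ or $D'\le E$. The dual statement holds for join-irreducibles.

\begin{definition}
A \emph{$\Lambda$-ultrametric space} is a set with a symmetric $\Lambda$-valued function $d$ such that $d(x,y)=\zero$ iff $x=y$, and $d(x,z)\le d(x,y)\vee d(y,z)$. We identify $E\in\Lambda$ with the equivalence relation $d(x,y)\le E$, and write $x/E$ for the class of $x$.
\end{definition}

\begin{definition}
For $E\le F$, a \emph{subquotient order from $E$ to $F$} is a strict partial order in which $x,y$ are comparable iff $d(x,y)\le F$ and $d(x,y)\not\le E$. Thus it linearly orders the $E$-classes inside each $F$-class. We call $E$ its \emph{bottom} and $F$ its \emph{top}. It is \emph{active at $D$} if $D\le F$ and $D\not\le E$.
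\end{definition}

For $D\le F$, its \emph{restriction to $D$} keeps only the pairs at distance at most $D$, and is an order from $E\wedge D$ to $D$. The union of an order from $E$ to $F$ and an order from $F$ to $H$ is an order from $E$ to $H$.

\begin{definition}
Let $L$ be a finite set, and for $\ell\in L$ let $E_\ell<F_\ell$ be elements of $\Lambda$, with $\{E_\ell:\ell\in L\}=P$. The corresponding \emph{well-equipped lift} $\vec\cA_\Lambda$ consists of all finite $\Lambda$-ultrametric spaces with a subquotient order $\prec_\ell$ from $E_\ell$ to $F_\ell$ for each $\ell\in L$.
\end{definition}

\section{Constructing the Catalog}\label{sec:construction}

In this section $\Lambda$ is distributive and $\vec\cA_\Lambda$ is a well-equipped lift. We embed its members into finite grids, so that questions about the lift become questions about linear orders.

\begin{lemma}\label{lem:quotient}
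For each $F\in\Lambda$, some quantifier-free formula defines a subquotient order from $F$ to $\one$ in every member of $\vec\cA_\Lambda$.
\end{lemma}

\begin{proof}
Use downward induction, starting from the empty order for $F=\one$. Let $F'$ cover $F$, and choose $E\in P$ above $F$ but not above $F'$. Then $E\wedge F'=F$. By distributivity $E\vee F'$ covers $E$, so $F'\le E^+$. Hence any $\prec_\ell$ with bottom $E$ restricts to an order from $F$ to $F'$. Take its union with the order from $F'$ to $\one$.
\end{proof}

For $A\in\vec\cA_\Lambda$, let $A_\ell$ be the set $A/E_\ell$, linearly ordered by the union of $\prec_\ell$ and the order from $F_\ell$ to $\one$ just defined. An embedding $A\to B$ induces strictly increasing maps $A_\ell\to B_\ell$.

\begin{definition}
The \emph{grid} $W_N$ is the set $[N]^L$, with $d$ specified by the following rule for $E\in P$:
\begin{equation}\label{eq:grid}
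d(x,y)\le E\iff x_\ell=y_\ell\text{ for all $\ell$ with }E_\ell\ge E.
\end{equation}
An $E_\ell$-class is then given by a tuple of coordinates that includes the $\ell$-th. Order these tuples lexicographically, with coordinate $\ell$ first, and let $\prec_\ell$ be the restriction of this order to $F_\ell$.
\end{definition}

The $E$ satisfying the right side of \eqref{eq:grid} form an upward closed subset of $P$. By primeness, their meet is the unique value of $d(x,y)$ obeying the rule. The right side is an equivalence relation for each $E$, and these relations intersect in equality. So $W_N\in\vec\cA_\Lambda$. Without its orders, the grid is a poset block structure in the sense of \cite{BPRS}.

\begin{lemma}\label{lem:grid}
Let $A\in\vec\cA_\Lambda$, and let $f_\ell:A_\ell\to[N]$ be strictly increasing for each $\ell\in L$. Then $f(a)=(f_\ell(a/E_\ell))_{\ell\in L}$ is an embedding of $A$ into $W_N$.
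\end{lemma}

\begin{proof}
Each $E\in P$ is some $E_\ell$, so \eqref{eq:grid} gives $d(f(a),f(b))\le E$ iff $d(a,b)\le E$. Thus $f$ is an isometry, and in particular preserves comparability and incomparability. If $a\prec_\ell b$, then $f(a)_\ell<f(b)_\ell$, so $f(a)\prec_\ell f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $A$, possibly empty, be embedded in $B$ and $C$. For each $\ell$, amalgamate the linear orders $B_\ell$ and $C_\ell$ over $A_\ell$ inside $[N]$, with $N$ large. Lemma~\ref{lem:grid} gives embeddings of $B$ and $C$ into $W_N$ that agree on $A$.

For interdefinability we use reversals, as in \cite{Thesis}. Let $\prec$ be a quantifier-free definable order from $E$ to $F$ on the limit. Lemma~\ref{lem:quotient} gives an order from $F$ to $\one$ and, by restriction, one from $\zero$ to $E$. Adding both to $\prec$ gives a linear order $<^+$, and adding both to $\succ$ gives a linear order $<^-$. Then $\prec$ is the difference ${<^+}\setminus{<^-}$. Apply this to each $\prec_\ell$, and for each $E\in\Lambda$ to the order from $E$ to $\one$, whose incomparability relation is $E$. The resulting linear orders define the whole structure without quantifiers.
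\end{proof}

\section{The Completeness of the Catalog}

\subsection{Notation}

Fix a homogeneous $(\Gamma,<_1,\dots,<_n)$ with more than one point; the one-point case is trivial. The group $G=\Aut(\Gamma)$ is transitive. The words \emph{invariant} and \emph{conjugate} refer to $G$. There are finitely many invariant binary relations, and they are exactly the quantifier-free definable ones. Let $\Lambda$ be the lattice of invariant equivalence relations, and let $d(x,y)$ be the least one containing $(x,y)$. This makes $\Gamma$ a $\Lambda$-ultrametric space.

A \emph{type} $p$ is the orbit of an ordered pair of distinct points. Its members are \emph{$p$-pairs}, and $p(a)$ is the nonempty set $\{x:p(a,x)\}$. The \emph{distance of $p$} is the value of $d$ on $p$-pairs, which is the equivalence relation generated by $p$. A \emph{$p$-chain} is a sequence whose consecutive pairs have type $p$. We will use three observations.

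\begin{enumerate}
\item[(F1)] A type is an intersection of linear orders, so it is transitive. In particular, $(a,ga)$ and $(a,g^ka)$ are conjugate for all $g\in G$ and $k\ge1$.
\item[(F2)] Hence finite $p$-chains of the same length are conjugate, and every $p$-pair is the pair of ends of arbitrarily long $p$-chains.
\item[(F3)] Let $p$ have distance $D$, and let $A$ be finite. Every $p$-chain that is long enough in terms of $|A|$ contains a point $b$ with $d(a,b)\ge D$ for all $a\in A$. Indeed, two of its points $b,b'$ are conjugate over $A$, and then $D\le d(a,b)\vee d(a,b')=d(a,b)$.
\end{enumerate}

\subsection{Shifting a Chain}

\begin{lemma}\label{lem:shift}
Let $<$ be an invariant partial order, and let $X$ be a downward closed set preserved by the stabilizer of a point $a$. Suppose $x_0,x_1,x_2,x_3$ is a $p$-chain for some $p$, with $x_0<a<x_1$ and $x_2\in X$. Then $x_3\in X$.
\end{lemma}

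\begin{proof}
Let $g$ send $(x_0,x_1,x_2)$ to $(x_1,x_2,x_3)$. Then $ga<x_2$, so $ga\in X$. By (F1), $g^3a\in X$. Finally, $x_3=g^3x_0<g^3a$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $p$ have distance $D$. Every finite subset of a $D$-class has an upper bound and a lower bound in the strict partial order $p$.
\end{lemma}

\begin{proof}
Fix $i$, and let $<$ be whichever of $<_i$ and $>_i$ contains $p$. Put
\[X_a=\{x: x<y\text{ for some }y\in p(a)\}.\]
This set contains $a$ and $p(a)$.

\begin{claim}
If $p(o,a)$, then $X_o=X_a$.
\end{claim}

\begin{proof}[Proof of Claim]
Transitivity gives $X_a\subseteq X_o$. If the inclusion is strict, there is $b\in p(o)\setminus X_a$. Choose $y\in p(a)$ and $z\in p(b)$. Then $y,z\in p(o)$, $y<b<z$, and $z\notin X_a$. Let $q$ be the type of $(y,z)$.

An automorphism sending $(a,y)$ to $(o,z)$ takes $z$ to a point $z'\notin X_o$ with $q(z,z')$. One sending $(b,z)$ to $(o,y)$ takes $y$ to a point $y'<o$ with $q(y',y)$. Since $y'<o<y$ and $z\in X_o$, the $q$-chain $y',y,z,z'$ contradicts Lemma~\ref{lem:shift}.
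\end{proof}

So $X_a$ depends only on $a/D$, and hence contains $a/D$. Starting anywhere in a $D$-class, one $p$-step can therefore take us past any given point of the class in any given order. Later $p$-steps do not undo this. Finitely many steps produce an upper bound. For a lower bound, use the opposite type.
\end{proof}

The \emph{box} of a $q$-pair $(u,v)$ is $\{x:q(u,x),\ q(x,v)\}$. It lies between $u$ and $v$ in every invariant order that compares them. By (F2) it contains long $q$-chains, so (F3) applies to it.

\begin{corollary}\label{cor:box}
Let $x$ lie in the box of a pair at distance $D$, and let $p$ have distance $D$. Then the box meets $p(x)$.
\end{corollary}

\begin{proof}
Let the pair have type $q$. By Lemma~\ref{lem:bounds}, the box of some $q$-pair contains a $p$-pair, so the given box does too. The stabilizer of its two ends is transitive on it.
\end{proof}

\begin{lemma}\label{lem:distance}
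Every $D\neq\zero$ in $\Lambda$ is the distance of a type.
\end{lemma}

\begin{proof}
As $D$ is a join of distances, it suffices to treat $D_1\vee D_2$, where $D_j$ is the distance of a type $p_j$. Fix a point $o$ and a long $p_1$-chain $X\subseteq o/D_1$. By (F3), there is $y\in o/D_2$ with $d(x,y)\ge D_2$ for all $x\in X$. By (F3) again, some $x\in X$ has $d(x,y)\ge D_1$. Then $d(x,y)=D_1\vee D_2$.
\end{proof}

\subsection{Lines}

\begin{definition}
A \emph{line} is an invariant subquotient order from some $K$ to some $F>K$, such that no $H\in\Lambda$ with $K<H<F$ has convex classes. An \emph{$F$-line} is a line with top $F$.
\end{definition}

There are finitely many lines, and the opposite of a line is a line.

\begin{lemma}\label{lem:types}
Let $F\ne\zero$. If every $F$-line compares $(x,y)$ and $(x',y')$, and orders them the same way, then the two pairs have the same type.
\end{lemma}

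\begin{proof}
It is enough that each $<_i$ contains an $F$-line. Take $K<F$ maximal such that $K$-classes are $<_i$-convex within $F$-classes, and intersect $<_i$ with $F\setminus K$.
\end{proof}

An \emph{interval} of an $F$-line is a subset of an $F$-class of the form $\{x:u\prec x\prec v\}$ with $u\prec v$, where we allow $u=-\infty$ and $v=\infty$. Since $G$ is transitive, lines have no extreme points, so each interval contains one with both ends in $\Gamma$.

\begin{lemma}\label{lem:lines}
Let $\prec$ be a line from $K$ to $F$, active at $D$.
\begin{enumerate}
\item Every interval contains a $p$-pair, for every type $p\subseteq{\prec}$.
\item Every $D$-class is unbounded above and below in its $F$-class.
\item The restriction of $\prec$ to $D$ is a line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x,y$ in an $F$-class, let $[x,y]$ consist of the points of that class which are neither below both nor above both. Let $xHy$ mean that $[x,y]$ contains no $p$-pair. This relation is transitive: a $p$-pair in $[x,z]$ refines to a three-point chain, and two of these points lie together in $[x,y]$ or in $[y,z]$. So $H\in\Lambda$, its classes are convex, and $K\le H<F$. Hence $H=K$. If $u\prec v$, then $[u,v]$ contains a $p$-pair. Refine it to a four-point chain and discard the ends.

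(2) Fix $a$, and let $X=\{x:x\prec b\text{ for some }b\in a/D\}$. Choose a type $p\subseteq{\prec}$ of distance $F$. As $\prec$ is active at $D$, some $b\in a/D$ has $a\prec b$. By (1), there is a $p$-pair $(x_1,x_2)$ between $a$ and $b$. Given $w\in a/F$, let $x_0$ be a $p$-lower bound of $\{a,x_1\}$, and $x_3$ a $p$-upper bound of $\{x_2,w\}$. Lemma~\ref{lem:shift} gives $x_3\in X$, so $w\in X$. The other direction follows by reversal.

(3) If $K\wedge D<H<D$, then $\prec$ is active at $H$. By (2), an $H$-class that is convex in its $D$-class would be the whole $D$-class.
\end{proof}

\subsection{Homogeneity for Equivalence Classes}

To move equivalence classes by automorphisms, we represent each class by a point far out in it. For each $D\ne\zero$, fix a type $p_D$ of distance $D$.

\begin{definition}
Let $C$ be a $D$-class and $A$ a finite set. A point $b\in C$ is \emph{remote from $A$} if, for every line $\prec$ containing $p_D$, we have $a\prec b$ for all $a\in A$ equivalent to $b$ under the top of $\prec$. For $D=\zero$, the unique point of $C$ counts as remote.
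\end{definition}

Remote points exist. Each of the finitely many requirements is met by some point of $C$ by Lemma~\ref{lem:lines}(2), and a $p_D$-upper bound of these points meets them all.

For a $D$-class $C$ and a $D'$-class $C'$, let $d(C,C')$ be the least $F\in\Lambda$ having a class that contains both. It equals $D\vee D'\vee d(c,c')$ for any $c\in C$ and $c'\in C'$. Suppose an $F$-line is active at neither $D$ nor $D'$. Then its bottom $K$ is above $D\vee D'$, and $C,C'$ lie in different $K$-classes because $K<F$. So the line places one class entirely below the other.

\begin{lemma}\label{lem:classes}
Let $C_j$ and $C'_j$ be $D_j$-classes, for $1\le j\le m$. Suppose the following hold for all $j<k$.
\begin{enumerate}
\item $d(C_j,C_k)=d(C'_j,C'_k)$.
\item Each line with this top that is active at neither $D_j$ nor $D_k$ orders $(C_j,C_k)$ and $(C'_j,C'_k)$ the same way.
\end{enumerate}
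Then $(C_1,\dots,C_m)$ and $(C'_1,\dots,C'_m)$ are conjugate.
\end{lemma}

\begin{proof}
Pick $c_j\in C_j$. Then successively pick $a_j\in C_j$ remote from $\{c_1,\dots,c_m,a_1,\dots,a_{j-1}\}$. Pick $a'_j\in C'_j$ in the same manner.

Let $j<k$ and $F=d(C_j,C_k)$, and consider an $F$-line. If it is active at $D_k$, it orders $(a_j,a_k)$ like a $p_{D_k}$-pair. If it is active at $D_j$ only, then $a_k$ and $c_k$ are equivalent under its bottom, so it orders $(a_k,a_j)$ like a $p_{D_j}$-pair. Otherwise it orders $(a_j,a_k)$ like $(C_j,C_k)$. In each case it orders $(a'_j,a'_k)$ the same way.

By Lemma~\ref{lem:types}, the two pairs have the same type, unless $F=\zero$, when $a_j=a_k$ and $a'_j=a'_k$. So $a_j\mapsto a'_j$ extends to an automorphism.
\end{proof}

Condition (2) is vacuous when $d(C_j,C_k)=D_j\vee D_k$. This gives a Chinese remainder theorem, from which distributivity follows in the standard way.

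\begin{corollary}\label{cor:crt}
If $C_j$ is a $D_j$-class for $1\le j\le m$, and $d(C_j,C_k)=D_j\vee D_k$ for all $j,k$, then the $C_j$ have a common point. Consequently $\Lambda$ is distributive.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:classes}, the tuple $(C_j)$ is conjugate to $(o/D_j)$ for any point $o$. Now suppose $d(a,b)\le(D\vee E)\wedge(D\vee F)$. Then $a/D$, $b/E$ and $b/F$ have a common point, so $d(a,b)\le D\vee(E\wedge F)$.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $\prec$ be an $F$-line active at $D$. If a $D$-class $C$ and an interval $I$ lie in the same $F$-class, then $C\cap I$ contains a pair at distance $D$.
\end{corollary}

\begin{proof}
Take $p\subseteq{\prec}$ of distance $D$, a $p$-pair $(c,c')$ in $C$, and a $p$-pair $(x,y)$ in $I$. By Lemmas \ref{lem:lines}(2) and~\ref{lem:bounds}, the class $x/D$ contains a $p$-pair $(x',y')$ with $x'\prec c\prec c'\prec y'$. For a pair $(\{w\},C)$, the data in Lemma~\ref{lem:classes} depend only on $w/D$. So some automorphism preserves $C$ and sends $(x',y')$ to $(x,y)$. It moves $c,c'$ into $C\cap I$.
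\end{proof}

\subsection{The Independence of Lines}

\begin{proposition}\label{prop:indep}
Let $C$ be a $D$-class, $D\neq\zero$. Let $\prec_1,\dots,\prec_m$ be lines active at $D$, no two of whose restrictions to $D$ are equal or opposite. For each $j$, let $I_j$ be an interval of $\prec_j$ lying in the same class as $C$ under the top of $\prec_j$. Then, for any finite $A$, there is $b\in C\cap I_1\cap\dots\cap I_m$ with $d(a,b)\ge D$ for all $a\in A$.
\end{proposition}

\begin{proof}
Define $\pi:C\to\{-1,0,1\}^m$ by letting $\pi(x)_j$ record whether $x$ is below, in, or above $I_j$. Let $S$ be the set of vectors $\sigma$ such that $\pi^{-1}(\sigma)$ contains a pair at distance $D$, and hence also its box. By (F3), it suffices to show that the zero vector is in $S$.

Let $r$ be a type of distance $D$. Define $\sigma\vee_r\tau$ to have $j$-th coordinate $\max(\sigma_j,\tau_j)$ if $r\subseteq{\prec_j}$, and $\min(\sigma_j,\tau_j)$ if $r\subseteq{\succ_j}$.

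\begin{claim}
If $\sigma,\tau\in S$, then $\sigma\vee_r\tau\in S$.
\end{claim}

\begin{proof}[Proof of Claim]
Take boxes as above in $\pi^{-1}(\sigma)$ and $\pi^{-1}(\tau)$. By (F3), choose $x$ in the first and $y$ in the second with $d(x,y)=D$. Let $p$ be the type of $(x,y)$. Corollary~\ref{cor:box} gives a $p$-chain $x',x,y,y'$ with $\pi(x')=\sigma$ and $\pi(y')=\tau$.

Let $u$ be an $r$-upper bound of $\{x,y\}$, and let $v\in r(u)$. Let $x''$ and $y''$ be $p$-lower and $p$-upper bounds of $\{x,y,u,v\}$. After moving $u,v,x'',y''$ by an automorphism fixing $x$ and $y$, we may assume $x''=x'$ and $y''=y'$.

Suppose $x\prec_jy$, so that $\sigma_j\le\tau_j$. If $r\subseteq{\prec_j}$, then $u$ and $v$ lie between $y$ and $y'$ in $\prec_j$. Otherwise they lie between $x'$ and $x$. The case $y\prec_jx$ is symmetric. Thus $\pi(u)=\pi(v)=\sigma\vee_r\tau$.
\end{proof}

We show by induction on $|T|$ that, for each $T\subseteq[m]$, some vector of $S$ vanishes on $T$. This is the interpolation argument of Baker and Pixley \cite{BP}. The empty set is trivial, and Corollary~\ref{cor:dense} handles $|T|=1$.

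Let $T=\{j,k\}$. We first check that types of distance $D$ realize all four orientations with respect to $\prec_j$ and $\prec_k$. If not, then after possibly reversing one of them, the two lines agree on all pairs at distance $D$. Suppose $a\prec_jb$ and $d(a,b)\le D$. Lemma~\ref{lem:lines}(1), applied to the restriction to $D$, and (F3) give $c$ with $a\prec_jc\prec_jb$ and $d(a,c)=d(c,b)=D$. So $a\prec_kb$. The two restrictions are therefore equal, contrary to hypothesis. Now take $\sigma,\tau\in S$ with $\sigma_j=0$ and $\tau_k=0$. For a suitable $r$, the vector $\sigma\vee_r\tau$ vanishes at both $j$ and $k$.

Let $|T|\ge3$. Using $\vee_r$ and the operation $\wedge_r$ given by the opposite type, we see that $S$ is closed under the coordinatewise median
\[(\rho\wedge_r\sigma)\vee_r(\sigma\wedge_r\tau)\vee_r(\tau\wedge_r\rho).\]
For three different $t\in T$, choose a vector of $S$ vanishing on $T\setminus\{t\}$. Their median vanishes on $T$.
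\end{proof}

\begin{remark}
When $\Gamma$ is primitive, every $<_i$ is a line, and Proposition~\ref{prop:indep} gives the Primitivity Conjecture of \cite{Thesis}. The cases $|T|\le2$ then need only (F2) and the Claim. So Lemmas \ref{lem:shift} and~\ref{lem:bounds}, Corollary~\ref{cor:box}, and the proof above already establish that theorem of Simon.
\end{remark}

\subsection{Maximal Lines}

A line \emph{extends} each of its restrictions to an element at which it is active. The lines that are maximal under extension will be the orders of our lift.

\begin{lemma}\label{lem:unique}
Distinct $F$-lines active at $D$ have distinct restrictions to $D$.
\end{lemma}

\begin{proof}
Call them $\prec_1$ and $\prec_2$. The statement is clear if they are opposite, so assume they are not. Fix $a$. By Proposition~\ref{prop:indep}, there are $b,b'$ at distance $F$ from $a$ such that
\[b'\prec_1a\prec_1b,\qquad b\prec_2a\prec_2b',\]
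while $b,b'$ are on the same side of $a$ in every $F$-line other than these two and their opposites. By Lemma~\ref{lem:classes}, $(\{a\},b'/D)$ is conjugate to $(\{a\},b/D)$. So we may assume $b'\in b/D$, and then the two restrictions disagree on $(b,b')$.
\end{proof}

\begin{lemma}\label{lem:glue}
Two lines that are active at $D$ and have the same restriction to $D$ have a common extension.
\end{lemma}

\begin{proof}
Let $\prec_1,\prec_2$ be the lines, $F_1,F_2$ their tops, and $F=F_1\vee F_2$. By Lemma~\ref{lem:unique}, they have the same restriction to $F_1\wedge F_2$. By the same lemma, any $F$-line extending their restriction to $D$ extends them both. Suppose there is no such $F$-line.

Take $a,c$ with $d(a,c)=F$. By Corollary~\ref{cor:crt}, $B=a/F_1\cap c/F_2$ is an $(F_1\wedge F_2)$-class. By Lemma~\ref{lem:lines}(2), there are $b,b'\in B$ with $b\prec_2c\prec_2b'$.

Consider $\prec_1$ together with the $F$-lines that are active at $D$ and place $a$ below $c$. By our supposition and Lemma~\ref{lem:unique}, Proposition~\ref{prop:indep} applies to these lines and the class $a/D$. It gives $x,x'\in a/D$, both below $c$ in all those $F$-lines, with $x\prec_1b$ and $b'\prec_1x'$. The $F$-lines not active at $D$ do not distinguish $x$ or $x'$ from $a$. So $(x,c)$ and $(x',c)$ are conjugate, by Lemma~\ref{lem:types}.

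Since $x\prec_1b\prec_2c$, there is therefore $y$ with $x'\prec_1y\prec_2c$. Then $y\in B$, $b'\prec_1y$ and $y\prec_2b'$. But the two lines agree on $B$.
\end{proof}

\begin{lemma}\label{lem:bottoms}
The bottoms of the maximal lines are exactly the meet-irreducibles of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\prec$ be a maximal line with bottom $K$, and let $J$ be minimal such that $\prec$ is active at $J$. Everything strictly below $J$ is below $K\wedge J$, so $J$ is join-irreducible. By distributivity there is a largest $E\not\ge J$. Then $E\in P$, $E^+=E\vee J$, and $E\wedge J=K\wedge J$.

Inside an $E^+$-class, each $J$-class $B$ meets each $E$-class in a $(K\wedge J)$-class, by Corollary~\ref{cor:crt}. So the order $\prec$ on $B$ induces a linear order on these $E$-classes. It does not depend on $B$: for $E$-classes $C,C'$ and $J$-classes $B,B'$ in one $E^+$-class, Lemma~\ref{lem:classes} makes $(C,C',B)$ conjugate to $(C,C',B')$. We obtain an invariant order from $E$ to $E^+$, which is a line because $E^+$ covers $E$. It has the same restriction to $J$ as $\prec$. By Lemma~\ref{lem:glue} and maximality, $\prec$ extends it, so $K\wedge E^+=E$. As $E\in P$, this forces $K=E$.

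Conversely, let $E\in P$, and suppose every $E^+$-line is active at $E$. Since $E^+$-lines exist, $E\ne\zero$. Take an $E$-class $C$, a point $a\notin C$ in the same $E^+$-class, and $b\in C$ remote from $\{a\}$. By Lemma~\ref{lem:types}, $(a,b)$ has type $p_E$, so $a\in C$, a contradiction. Hence some $E^+$-line has bottom $E$. The bottom $K$ of a maximal extension satisfies $K\wedge E^+=E$, so again $K=E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}

We know that $\Lambda$ is distributive. Let $(\prec_\ell)_{\ell\in L}$ list the maximal lines, one from each opposite pair, with $\prec_\ell$ going from $E_\ell$ to $F_\ell$. By Lemma~\ref{lem:bottoms}, these data define a well-equipped lift $\vec\cA_\Lambda$. Every line is a restriction of some $\prec_\ell$ or $\succ_\ell$. So, by Lemma~\ref{lem:types}, $\Gamma$ is quantifier-free interdefinable with $(\Gamma,d,(\prec_\ell))$.

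It remains to verify the one-point extension property, which characterizes the \fraisse{} limit. Let $A\subseteq\Gamma$ be finite and nonempty, and let $A\cup\{z\}\in\vec\cA_\Lambda$ extend it. We find a copy $b\in\Gamma$ of $z$ over $A$.

Put $D=\bigwedge_{a\in A}d(a,z)$. By the triangle inequality and Corollary~\ref{cor:crt}, the classes $a/d(a,z)$, for $a\in A$, intersect in a $D$-class $C$. If $D=\zero$, let $b$ be its only point. Otherwise, consider each $\prec_\ell$ active at $D$. The points $a$ with $d(a,z)\le F_\ell$ lie in the $F_\ell$-class of $C$ and are all comparable with $z$. The position of $z$ among them specifies an interval $I_\ell$ of that class. By Lemma~\ref{lem:glue}, no two of these lines have equal or opposite restrictions to $D$. So Proposition~\ref{prop:indep} gives $b\in C\cap\bigcap I_\ell$ with $d(a,b)\ge D$ for all $a\in A$.

We check the distances. Since $b\in C$, we have $d(a,b)\le d(a,z)$ for all $a\in A$. Hence, for $a,a'\in A$,
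\[d(a,z)\le d(a,b)\vee d(b,a')\vee d(a',z)=d(a,b)\vee d(a',z).\]
Taking the meet over $a'$ gives $d(a,z)\le d(a,b)\vee D=d(a,b)$.

We check the orders. Those active at $D$ are correct by construction. If $D\not\le F_\ell$, then $\prec_\ell$ compares no point of $A$ with $b$ or $z$. If $D\le E_\ell$, then by primeness some $a\in A$ has $d(a,b)=d(a,z)\le E_\ell$, so both $b$ and $z$ occupy the position of $a$ in $\prec_\ell$. \qed

\subsection{The Case of Three Orders}

The explicit list in \cite[\S6.1]{Thesis} now follows by counting types. Write $\Gamma_m$ for the \fraisse{} limit of all finite sets with $m$ linear orders. Write $\Delta[\Delta']$ for the result of replacing each point of $\Delta$ by an equivalence class carrying a copy of $\Delta'$. Let $\Gamma^*$ and $\Gamma^{**}$ be the expansions of $\Gamma_1[\Gamma_0]$ and $\Gamma_1[\Gamma_1]$ by a generic linear order.

\begin{corollary}
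A homogeneous 3-dimensional permutation structure with more than one point is quantifier-free interdefinable with one of the following 16 structures.
\begin{enumerate}
\item The twelve structures $\Gamma_{m_h}[\cdots[\Gamma_{m_1}]\cdots]$ with $h\ge1$, all $m_k\ge1$, and $\sum_k2^{m_k}\le8$.
\item $\Gamma^*$, $\Gamma^{**}$, $\Gamma_1[\Gamma^*]$, and $\Gamma^*[\Gamma_1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first repeat the argument from \cite[\S4.4]{Thesis} that $\Lambda$ is a chain. If $E,F$ were incomparable, there would be types $p\subseteq E\setminus F$ and $q\subseteq F\setminus E$. Reversing $q$ if necessary, we may assume they differ in exactly one of the three orders. If $p(x,y)$ and $q(y,z)$, then $(x,z)$ has type $p$ or $q$. This gives $q\subseteq E$ or $p\subseteq F$, a contradiction.

So $\Lambda=\{D_0<\dots<D_h\}$. Let $m_k\ge1$ be the number of orders of the lift active at $D_k$. There are $2^{m_k}$ types of distance $D_k$, so $\sum2^{m_k}\le8$. If no order is active at two consecutive levels, we are in (1). Suppose some order is active at $D_{k-1}$ and $D_k$. Another has bottom $D_{k-1}$, so $k\ge2$ and $m_k=2$. Then $(m_1,\dots,m_h)$ is $(1,2)$, $(2,2)$, $(1,2,1)$ or $(1,1,2)$. Each of these determines the lift, and they give the four structures in (2).
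\end{proof}

\section{The Ramsey and Expansion Properties}

We return to the grids of Section~\ref{sec:construction}. A class is \emph{Ramsey} if, for all members $A,B$ and all $k$, it has a member $C$ such that any $k$-coloring of the copies of $A$ in $C$ is constant inside some copy of $B$.

\begin{theorem}[Product Ramsey theorem, {\cite[\S5.1]{GRS}}]\label{thm:product}
Let $L$ be finite, and let $k$, $a_\ell$ and $b_\ell$ $(\ell\in L)$ be positive integers. For large $N$ and any $k$-coloring of $\prod_\ell\binom{[N]}{a_\ell}$, there are sets $T_\ell\subseteq[N]$ of size $b_\ell$ such that $\prod_\ell\binom{T_\ell}{a_\ell}$ is monochromatic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Given $A$, $B$ and $k$, take $N$ from Theorem~\ref{thm:product} with $a_\ell=|A_\ell|$ and $b_\ell=|B_\ell|$. Color the copies of $A$ in $W_N$. A tuple of sets $S_\ell\subseteq[N]$ of sizes $a_\ell$ determines increasing bijections $A_\ell\to S_\ell$, and hence a copy of $A$ by Lemma~\ref{lem:grid}. Give the tuple the color of this copy. Let $(T_\ell)$ be as in Theorem~\ref{thm:product}, and embed $B$ using the increasing bijections $B_\ell\to T_\ell$. An embedding $A\to B$ induces increasing maps $A_\ell\to B_\ell$, so every copy of $A$ in this copy of $B$ comes from sets $S_\ell\subseteq T_\ell$. All such copies have the same color.
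\end{proof}

The lift $\vec\cA_\Lambda$ has the \emph{expansion property} if, for each $A\in\cA_\Lambda$, there is $B\in\cA_\Lambda$ such that every expansion of $A$ in the lift embeds into every expansion of $B$ in the lift. We use the following form of the Kechris--Pestov--Todor\v cevi\'c correspondence.

\begin{theorem}[\cite{KPT}, {\cite[Theorem 5]{NVT2}}]\label{thm:kpt}
Let $U$ be homogeneous, and let $(U,\vec R)$ be a homogeneous expansion by finitely many relations. Suppose the finite substructures of $(U,\vec R)$ are rigid and form a Ramsey class with the expansion property relative to those of $U$. Then the logic action of $\Aut(U)$ on the orbit closure of $\vec R$ is its universal minimal flow.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:umf}]
Here $L=P$. In a grid, $x\prec_Ey$ holds iff $x_E<y_E$ and $x,y$ agree at all coordinates strictly above $E$. Let $A\in\cA_\Lambda$ have $m$ points. By Lemma~\ref{lem:grid}, every expansion of $A$ embeds into $W_m$. So it suffices to find $W_m$ in an arbitrary expansion $(\prec'_E)_{E\in P}$ of the space $([N]^P,d)$, for large $N$.

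We use the familiar coloring by agreement of two orders. Given a pair $s_E<t_E$ in $[N]$ for each $E$, let $s=(s_E)$, and let $s^E$ be $s$ with its $E$-coordinate changed to $t_E$. Color this tuple of pairs by the set $\{E:s\prec'_Es^E\}$. Theorem~\ref{thm:product} gives sets $T_E$ of size $m+1$ on which the color is a constant $Q\subseteq P$. Let $T'_E$ be $T_E$ without its maximum.

Suppose $x\prec_Ey$ in $\prod_F T'_F$. Take $s=x$, $t_E=y_E$, and $t_F=\max T_F$ for $F\ne E$. Then $s^E$ is $E$-equivalent to $y$, so $x\prec'_Ey$ iff $E\in Q$. Enumerate $T'_E$ in increasing order for $E\in Q$, and in decreasing order otherwise. This identifies $(\prod_F T'_F,d,(\prec'_E))$ with $W_m$, and proves the expansion property.

Subquotient orders on a finite space extend to any larger finite space. So the metric reduct of the limit of $\vec\cA^{\min}_\Lambda$ has the one-point extension property, and is $U$. The members of the lift are rigid, by Lemma~\ref{lem:quotient} with $F=\zero$. Theorems \ref{thm:ramsey} and~\ref{thm:kpt} finish the proof.
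\end{proof}

\end{document}
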